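\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[The whole tail of a model for the zeta function]{The whole tail of a random multiplicative model for the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M=\sum_{n\le T}f(n)/\sqrt n$, where $f$ is a Steinhaus random multiplicative function. We find the asymptotic size of $\log\PP(|M|\ge e^V)$ throughout the tail, from $V/\sqrt{\log\log T}\to\infty$ up to the largest value that $|M|$ can take. For $\log_2T\log_3T\le V=o(\log T/\log\log T)$ we obtain an asymptotic formula for the probability itself. This gives a Gumbel law for the maximum of $T\log T$ independent copies of $M$, which is a model for the maximum of the zeta function.
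\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be completely multiplicative, with the $f(p)$ independent and uniform on the unit circle. Since $f(n)$ imitates $n^{-it}$, the sum
\[
M=M_f(T)=\sum_{n\le T}\frac{f(n)}{\sqrt n}
\]
serves as a model for $\zeta(\frac12+it)$ at height $T$. We study its tail
\[
\Phi(V)=\PP(|M|\ge e^V).
\]
Throughout, $T\to\infty$, $L=\log T$, and $\log_j$ is the $j$-fold logarithm.

The main theorem of Aymone--Heap--Zhao \cite{AHZ} states that
\begin{equation}\label{old}
-\log\Phi(V)\sim\frac{V^2}{\log(L/V)}\qquad\text{for}\quad(\log_2T)^{1/2}\log_3T\le V\le\frac{L}{(\log L)^{A(T)}},
\end{equation}
where $A(T)\to\infty$. It rests on moment estimates. Following work of Conrey--Gamburd \cite{CG} and others, Gerspach \cite{G} completed the proof that
\begin{equation}\label{fixed}
\EE|M|^{2k}\asymp_kL^{k^2}\qquad(k>0\text{ fixed}).
\end{equation}
Building on Brevig--Heap \cite{BH}, it is shown in \cite{AHZ} that
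\begin{equation}\label{oldmom}
\EE|M|^{2k}=e^{O(k^2)}\Big(\frac{L}{k\log k}\Big)^{k^2}\qquad(10\le k\le cL/\log L).
\end{equation}
Harper \cite{Ha} has an estimate of the same strength for the unweighted sum.

The almost sure problem raised in \cite{AHZ} has since been solved by Hardy \cite{Hy}. For the zeta function itself, Hagen--Heap \cite{HH} have obtained the Gaussian asymptotic for $V=o(\log_2T)$. We know of no work that extends \eqref{old} upwards, or that estimates $\Phi(V)$ to within a factor $1+o(1)$ when $V/\log_2T\to\infty$. We do both here.

Let $P(n)$ be the largest prime factor of $n$, and put
\[
H(x,y)=\sum_{n\le x,\ P(n)\le y}n^{-1/2},\qquad H(x)=\sum_{n\le x}n^{-1/2}.
\]
The largest value of $|M|$ is $H(T)\sim2\sqrt T$. Write $E_1(x)=\int_x^\infty e^{-t}dt/t$, and let $I_j$ denote the modified Bessel functions. For $\frac12<\alpha<1$ define
\[
G(\alpha)=\int_0^\infty\log I_0(x^{-\alpha})\,dx,\qquad
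c(\alpha)=\Big(\frac{\alpha}{(1-\alpha)G(\alpha)}\Big)^{\alpha/(1-\alpha)}.
\]
As $\alpha\to\frac12$ we have $c(\alpha)\sim1/G(\alpha)\sim8(\alpha-\frac12)$. As $\alpha\to1$ we have
\[
G(\alpha)=\frac1{1-\alpha}+C_0+o(1),\qquad C_0=\int_0^\infty\Big(\log I_0(1/x)-\frac{\ind_{x\le1}}x\Big)dx,
\]
so $c$ extends continuously with $c(1)=e^{-1-C_0}$. Finally, let $h(x)=H(1/x)/(2\sqrt x)$ and
\[
J(w)=\sup_{\tau>0}\Big\{\int_0^1\big(\tau h(x)-\log I_0(\tau h(x))\big)dx-\tau w\Big\}.
\]

\begin{thm}\label{whole}
Suppose that $V/\sqrt{\log_2T}\to\infty$ and $e^V<H(T)$. Put
\[
v=\frac{V\log V}{L},\qquad w=\Big(1-\frac{e^V}{H(T)}\Big)L.
\]
\begin{enumerate}
\item[(i)] If $v\ll1$, then
\[
-\log\Phi(V)\sim V^2\max_{0<\theta<1}\frac{(1-\theta)^2}{E_1(4\theta v)}.
\]
This is $\sim V^2/\log(1/v)$ when $v\to0$.
\item[(ii)] If $v\to\infty$ and $w\to\infty$, let $y$ be the least number with $H(T,y)\ge e^V$, and let $\alpha=\min(1,\frac12+V/L)$. Then
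\[
-\log\Phi(V)\sim c(\alpha)\,\pi(y).
\]
\item[(iii)] If $w\ll1$, then
\[
-\log\Phi(V)\sim J(w)\,\pi(T).
\]
This is $\sim\frac12\pi(T)\log(1/w)$ when $w\to0$.
\end{enumerate}
\end{thm}

\begin{rem}
Every sequence of admissible pairs $(T,V)$ has a subsequence lying in one of the three cases. Part (i) shows that the formula in \eqref{old} fails at $V=L/(\log L)^A$ for every fixed $A\ge1$. In part (ii), if $V=(\alpha-\frac12)L$ with $\alpha<1$ fixed, the proof gives $y\sim((1-\alpha)L/e)^{1/(1-\alpha)}$.
\end{rem}

Our second theorem is stated in terms of the Euler product
\[
F(s)=\prod_p\big(1-f(p)p^{-1/2-s}\big)^{-1}\qquad(\Re s>0).
\]
For real $k\ge1$, let $\sigma>0$ minimise $T^{2k\sigma}\EE|F(\sigma)|^{2k}$, and let $Z$ be the minimum. Let $Q$ be the probability measure with $dQ$ proportional to $|F(\sigma)|^{2k}d\PP$. Put
\begin{gather*}
D=2\pi\sigma^2\,\EE_Q(\log F)''(\sigma),\qquad
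V_k=\sigma L+\EE_Q\log|F(\sigma)|-\tfrac12\log D,\\
S_k=2k\,\EE_Q\log|F(\sigma)|-\log\EE|F(\sigma)|^{2k}.
\end{gather*}
The $f(p)$ remain independent under $Q$, so all these expectations are sums or products over primes of one-dimensional integrals.

\begin{thm}\label{sharp}
Let $k\to\infty$ with $k\log k=o(L)$, and put $\ell=\log(L/(k\log k))$. Then $\sigma\sim k/(2L)$, $D\sim\pi k/2$, $V_k\sim k\ell$, and
\begin{equation}\label{sharpmom}
\EE|M|^{2k}\sim e^{-5/3}\sqrt{k/8}\;ZD^{-k}.
\end{equation}
If also $k\gg\log_3T$, then uniformly for bounded $x$,
\begin{equation}\label{sharptail}
\Phi\Big(V_k+\frac{x}{2k}\Big)\sim\frac{e^{-S_k-5/3-x}}{\sqrt{32\pi V_k}}.
\end{equation}
\end{thm}

Since $V_k$ is continuous in $k$, formula \eqref{sharptail} covers every $V$ with
\[
\log_2T\log_3T\le V=o(L/\log L).
\]
Outside this range we determine only the logarithm of $\Phi(V)$.

The maximum of $T\log T$ independent copies of $|M|$ was proposed in \cite{AHZ} as a model for the conjecture of Farmer--Gonek--Hughes \cite{FGH}, and its logarithm was found there to first order. We can now give its limit law.

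\begin{cor}\label{gumbel}
Let $f_1,\dots,f_n$ be independent copies of $f$, where $n=\lfloor T\log T\rfloor$. There is a $k\sim\sqrt{2L/\log L}$ with $e^{S_k+5/3}\sqrt{32\pi V_k}=n$. For this $k$ we have $V_k\sim\sqrt{\frac12L\log L}$ and, for each real $x$,
\[
\PP\Big(\max_{j\le n}\log|M_{f_j}(T)|<V_k+\frac x{2k}\Big)\to\exp(-e^{-x}).
\]
\end{cor}

As in \cite{AHZ}, we deduce Theorem \ref{whole} from moments. The upper bounds use positivity, extending the use of Rankin's trick in \cite{BH}, and the lower bounds use duality. A special case of Proposition \ref{large} is that
\[
(\EE|M|^{2k})^{1/(2k)}\sim2\rho(u)\sqrt T\qquad(k=T^{1/u},\ u>1\text{ fixed}),
\]
where $\rho$ is Dickman's function. So this norm is $\gg\sqrt T$ exactly when $\log k\gg\log T$, which answers a problem posed in \cite{BH}. The comparison of very high moments with smooth numbers goes back to Granville--Soundararajan \cite{GS1}, for unweighted sums. The integrals $C_0$ and $G(\alpha)$ are familiar from the tails of random Euler products \cite{GS2,La}.

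For Theorem \ref{sharp} we apply the saddle point method to Perron's integral, separately for each realisation of $f$. The symmetry $f(n)\mapsto f(n)n^{it}$ lets the saddle move vertically, and we handle this with a change of measure of the kind used by Siegmund--Yakir \cite{SY}. For fixed integers $k$, the constant in \cite{CG} contains the volume of the polytope of substochastic matrices. Thus \eqref{sharpmom} is an arithmetic relative of the Canfield--McKay formula \cite{CM} for the Birkhoff polytope.

\section{Proof of Corollary \ref{gumbel}}

For $k\asymp\sqrt{L/\log L}$ we have $\ell\sim\frac12\log L$, and Theorems \ref{whole}(i) and \ref{sharp} give $S_k\sim k^2\ell$. The required $k$ therefore exists by continuity, and $V_k\sim k\ell$ has the stated size. By \eqref{sharptail} and independence, the probability in question is $(1-(1+o(1))e^{-x}/n)^n$. \qed

\section{Moment bounds}

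We write $r=2k$ and $\|X\|_r=(\EE|X|^r)^{1/r}$. In proving an asymptotic formula we may pass to a subsequence, so any parameter may be assumed to have a finite or infinite limit. Expanding the power shows that
\begin{equation}\label{major}
\Big\|\sum a_nf(n)\Big\|_r\le\Big\|\sum A_nf(n)\Big\|_r\qquad\text{if $|a_n|\le A_n$ and $r$ is an even integer.}
\end{equation}
Since $\|M\|_r$ increases with $r$, an estimate for all $r\sim\tau r_0$, where $r_0\to\infty$, need only be proved for even $r$.

\subsection{The Euler product}

Let $r\ge2$ and $\sigma>0$ be arbitrary, and define $Q$ as in the introduction. Put
\[
\varphi(r,\sigma)=\log\|F(\sigma)\|_r,\qquad q_p=p^{-1/2-\sigma},\qquad b(p^j)=q_p^j\,\EE_Qf(p)^j.
\]
Let $F_p$ be the Euler factor at $p$. The difference $b(p^j)-b(p^{j+1})=q_p^j\EE_Q[f(p)^j/F_p]$ is a positive multiple of $\EE[f(p)^jF_p^{k-1}\overline{F_p}{}^{k}]$, which is nonnegative. Hence $1\ge b(p)\ge b(p^2)\ge\dots\ge0$.

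If $rq_p\le1$, the argument $\theta$ of $f(p)$ has density $1+rq_p\cos\theta+O(r^2q_p^2)$ under $Q$. Therefore
\begin{equation}\label{b}
b(p^j)\ll q_p^j\min(1,rq_p),\qquad b(p)=kq_p^2\big(1+O(rq_p)\big).
\end{equation}
As $\EE|F(\sigma)|^r=\sum d_k(n)^2n^{-1-2\sigma}$, the function $\varphi$ is strictly convex in $\sigma$, and
\begin{equation}\label{deriv}
-\partial_\sigma\varphi=\sum_{p,\,j\ge1}b(p^j)\log p
\end{equation}
decreases from $\infty$ to $0$.

\begin{lem}\label{euler}
Let $r\to\infty$, let $\alpha=\frac12+\sigma\le1-\epsilon$, and put $Y=r^{1/\alpha}$. Then
\[
r\varphi(r,\sigma)\sim\begin{cases}\frac14r^2E_1(2\sigma\log Y)&\text{if }\sigma\to0,\\ G(\alpha)Y/\log Y&\text{if }\sigma\log r\to\infty.\end{cases}
\]
\end{lem}

\begin{proof}
For $0\le q\le2^{-1/2}$ we have
\begin{equation}\label{local}
\log\EE|1-qf(p)|^{-r}=\log I_0(rq)+O(rq^2).
\end{equation}
Take $q=q_p$. For $p>Y$ the relative error is $O(1/r)$, and the errors with $p\le Y$ total $O(r\log_2Y)=o(Y/\log Y)$. So $r\varphi\sim\sum_p\log I_0((Y/p)^\alpha)$. If $\sigma\gg1$, the result follows from the prime number theorem and the bound $\log I_0(t)\le\min(t,t^2)$.

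If $\sigma\to0$, fix a large $K$. The primes $p>KY$ contribute
\[
\big(1+O(1/K)+o(1)\big)\tfrac14r^2E_1(2\sigma\log Y)\gg\frac Y{1+\sigma\log Y}.
\]
The other primes contribute $O_K(Y/\log Y)$, which is negligible. Letting $K\to\infty$ gives the first formula. If also $\sigma\log r\to\infty$, the two formulas agree, because $E_1(t)\sim e^{-t}/t$ as $t\to\infty$ and $G(\alpha)\sim1/(8\sigma)$.
\end{proof}

\subsection{$k$ up to a power of $\log T$}

\begin{prop}\label{rankin}
If $r$ is even and $L/\log L\ll r\le L^{O(1)}$, then
\[
\log\|M\|_r=\min_{\sigma>0}\big(\sigma L+\varphi(r,\sigma)\big)+O(L^{2/3}).
\]
\end{prop}

\begin{proof}
The upper bound follows from \eqref{major} and $\ind_{n\le T}\le(T/n)^\sigma$.

For the lower bound, choose $\sigma$ so that \eqref{deriv} equals $L-L^{2/3}$. Clearly $\sigma\ll1$. The primes $p>r^3$ show that $L\gg r^{1-6\sigma}/\sigma$, so $\sigma\gg1/\log L$. H\"older's inequality, applied to $\EE[M\overline F|F|^{r-2}]$ with $F=F(\sigma)$, gives
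\[
\|M\|_r\ge\|F\|_r\,\EE_Q[M/F]=\|F\|_r\sum_{n\le T}n^\sigma\nu(n),
\]
where
\[
\nu(n)=\prod_p\big(b(p^{v_p(n)})-b(p^{v_p(n)+1})\big).
\]
This is a probability measure on $\mathbb N$ under which the exponents $v_p$ are independent, with $\nu(v_p\ge j)=b(p^j)$. So $\log n$ has mean $L-L^{2/3}$ and variance at most
\[
2\sum_{p,j}b(p^j)\log p\,\log p^j\ll L^{5/4}.
\]
Here we used \eqref{deriv} for $p^j\le\exp(L^{1/4})$; the other terms total $o(1)$ by \eqref{b}. By Chebyshev's inequality, $L-2L^{2/3}\le\log n\le L$ with $\nu$-probability $1-o(1)$. The result follows.
\end{proof}

\subsection{Larger $k$}

Rankin's trick loses too much when $k$ is very large, so we compare directly with smooth numbers. In this subsection $\log y/\log L\to\infty$, and either $y=o(T)$ or $y=T$. Let $h_*(x)=1/x$ in the first case and $h_*=h$ in the second. Put
\[
u=\frac L{\log y},\qquad B=\begin{cases}u\log u&\text{if }u\to\infty,\\ \rho(u-1)/\rho(u)&\text{if }u\ll1,\end{cases}\qquad\Delta=\frac B{\log y}.
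\]
Note that $B=y^{o(1)}$ and $\Delta=o(u)$.

\begin{prop}\label{large}
If $\tau>0$ is fixed and $r\sim\tau y/B$, then
\[
\log\|M\|_r=\log H(T,y)+\Delta\Big(\frac{\Lambda(\tau)}\tau+o(1)\Big),
\]
where
\[
\Lambda(\tau)=\int_0^\infty\big(\log I_0(\tau h_*(x))-\tau h_*(x)\ind_{x\le1}\big)dx.
\]
\end{prop}

Let $\Psi(x,z)$ count the $n\le x$ with $P(n)\le z$, and let $\alpha(x,z)$ be the solution of $\sum_{p\le z}\log p/(p^\alpha-1)=\log x$. Uniformly for $x\ge z\ge2$,
\begin{align}
\Psi(x/d,z)&\ll d^{-\alpha(x,z)}\Psi(x,z)&&(d\ge1),\label{BT}\\
\Psi(dx,z)&=d^{\alpha(x,z)}\Psi(x,z)\Big(1+O\Big(\frac{\log z}{\log x}+\frac{\log z}z\Big)\Big)&&(1\le d\le z).\label{HT}
\end{align}
These are \cite[Th\'eor\`eme 2.4]{BT} and \cite[Theorem 3]{HT}. We also use Dickman's theorem, that $\Psi(z^t,z)\sim\rho(t)z^t$ when $t\ll1$ and $z^t\to\infty$, and the concavity of $\log\rho$ \cite[proof of Lemma 1]{Hi}.

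\begin{lem}\label{smooth}
Fix $K\ge2$. Let $z=y/K$ and $a(m)=H(T/m,z)/(\sqrt m\,H(T,z))$.
\begin{enumerate}
\item[(a)] For $1\le x\le T$ and $p\le z$, with a constant independent of $K$,
\[
\sum_{j\ge1}p^{-j/2}H(x/p^j,z)\ll\frac BpH(x,z).
\]
\item[(b)] On the integers with no prime factor $\le z$, the function $a$ has a completely multiplicative majorant $A$ such that $A(p)\ll_K(B/y)(y/p)^{3/4}$ for all $p>z$, and $A(p)=(B/y)(h_*(p/y)+o(1))$ for $z<p\ll y$.
\item[(c)] If $g$ is multiplicative, $0\le g\le1$, and $g$ is supported on products of primes in $(z,Ky]$, then
\[
\log\sum_mg(m)a(m)=\frac By\sum_pg(p)h_*(p/y)+o(\Delta).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta=\max(0,1-\alpha(T,z))$. The prime number theorem gives $\beta=o(1)$ and $z^\beta\ll B$. If $u\to\infty$, it also gives $z^{1-\alpha(x,z)}\sim B$ whenever $\log x\sim L$.

Since $\alpha(x,z)$ decreases with $x$, \eqref{BT} yields $\Psi(x/d,z)\ll d^{\beta-1}\Psi(x,z)$ for all $1\le x\le T$; the case $x<z$ is trivial. Partial summation then gives $H(x,z)\asymp\Psi(x,z)/\sqrt x$. Hence
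\begin{equation}\label{Hloc}
d^{-1/2}H(x/d,z)\ll d^{\beta-1}H(x,z),
\end{equation}
which proves (a). If $x\to\infty$, then $\Psi(x/d,z)\sim\Psi(x,z)/d$ for fixed $d$, by \eqref{HT} or Dickman's theorem. Dominated convergence therefore gives $H(x,z)\sim2\Psi(x,z)/\sqrt x$.

For $m>z$ write $t=\log m/\log z$. Suppose first that $u\to\infty$. Iterating \eqref{HT}, we find that
\begin{equation}\label{am}
ma(m)=\big((1+o(1))B\big)^t\qquad(1\le t=o(u)).
\end{equation}
For $t\ge\sqrt u$ the corresponding upper bound follows from \eqref{Hloc}. So (b) holds with $A(m)=B_1^t/m$ for some $B_1\sim B$.

For (c), choose $j_0=o(u)$ with $j_0/(1+\Delta)\to\infty$. On the support of $g$ we may replace $t$ by $\Omega(m)$ in these estimates. For any $B_2\sim B$, the Euler product gives
\[
\log\sum_m\frac{g(m)B_2^{\Omega(m)}}m=B\sum_p\frac{g(p)}p+o(\Delta).
\]
The terms with $\Omega(m)>j_0$ in the sum on the left total at most $2^{-j_0}(e^{O_K(\Delta)}-1)=o(\min(1,\Delta))$. Together with \eqref{am} and (b), this proves (c).

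Now suppose that $u\ll1$. Put $u'=L/\log z$. Dickman's theorem, the bound $H(x)\le2\sqrt x$ and the concavity of $\log\rho$ give, for $z<m\le T$,
\[
ma(m)\le(1+o(1))\frac{\rho(u'-t)}{\rho(u')}\le\big((1+o(1))B\big)^t.
\]
If $y=o(T)$, this proves (b) as before. Moreover $a(p)\sim B/p$ for $z<p\le Ky$, since $T/p\to\infty$. If $y=T$, then $a(p)\sim h(p/T)/T$ for $z<p\le T$, and $a$ vanishes on products of two or more such primes, so we take $A(p)=a(p)$. In both cases $\Delta\to0$, and composite $m$ contribute $O_K(\Delta^2)$ to the sum in (c). This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{large}]
Take $r$ even, and note that $r\Delta\sim\tau\pi(y)$. Lemma \ref{smooth}(c), with $g$ the indicator of products of primes in $(z,y]$, gives
\begin{equation}\label{yz}
\log\frac{H(T,y)}{H(T,z)}=\Delta\Big(\int_{1/K}^1h_*(x)\,dx+o(1)\Big).
\end{equation}

For the upper bound, condition on the $f(p)$ with $p\le z$. Then $M=\sum c_mf(m)$, where $m$ has no prime factor $\le z$ and $|c_m|\le H(T,z)A(m)$. By \eqref{major}, \eqref{local} and the prime number theorem,
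\begin{equation}\label{up}
r\log\frac{\|M\|_r}{H(T,z)}\le\sum_{p>z}\log\EE|1-A(p)f(p)|^{-r}
=\pi(y)\Big(\int_{1/K}^\infty\log I_0(\tau h_*(x))\,dx+o(1)\Big).
\end{equation}

For the lower bound we use $\|M\|_r\ge\EE[M\prod_pW_p]/\prod_p\|W_p\|_{r'}$. Here $r'=r/(r-1)$, and $W_p$ is the following probability density in $f(p)$.

For $p\le z$ it is the Poisson kernel with $\EE[f(p)^jW_p]=e^{-jp/y}$ for $j\ge0$. Then
\[
\sum_{p\le z}r\log\|W_p\|_{r'}\le\sum_{p\le z}\log\sup W_p\le\sum_{p\le z}\log\frac{4y}p\ll\frac{\log K}K\pi(y).
\]
For $z<p\le Ky$ it is $e^{\lambda\Re f(p)}/I_0(\lambda)$, with $\lambda=\tau h_*(p/y)$. Then $g(p^j):=\EE[f(p)^jW_p]=I_j(\lambda)/I_0(\lambda)$ lies in $[0,1]$, and
\[
r\log\|W_p\|_{r'}=\lambda g(p)-\log I_0(\lambda)+o(1).
\]
For $p>Ky$ it is $1$. With $g$ extended as in Lemma \ref{smooth}(c), we have
\[
\EE\Big[M\prod_pW_p\Big]=\sum_m\frac{g(m)}{\sqrt m}\sum_{\substack{n\le T/m\\P(n)\le z}}\frac1{\sqrt n}\exp\Big(-\sum_p\frac{p\,v_p(n)}y\Big).
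\]
By Lemma \ref{smooth}(a), the mean of $v_p(n)$ in the inner sum, with weights $n^{-1/2}$, is $O(B/p)$. By Jensen's inequality the inner sum is therefore at least $H(T/m,z)e^{-O(\Delta/K)}$. When we apply Lemma \ref{smooth}(c), the terms $\lambda g(p)$ cancel, and we obtain
\[
r\log\frac{\|M\|_r}{H(T,z)}\ge\pi(y)\Big(\int_{1/K}^K\log I_0(\tau h_*(x))\,dx-O_\tau\Big(\frac{\log K}K\Big)+o(1)\Big).
\]
Combine this with \eqref{yz} and \eqref{up}, and let $K\to\infty$.
\end{proof}

\subsection{Small $k$}

The next lemma removes the factor $\log_3T$ from the lower end of \eqref{old}. The dyadic treatment of Perron's integral follows ideas in \cite{G,Hy}.

\begin{lem}\label{small}
If $k\to0$ and $k^2\log L\to\infty$, then $\log\EE|M|^{2k}\sim k^2\log L$.
\end{lem}

\begin{proof}
The bound $\EE|M|^{2k}\gg L^{k^2}$, uniformly for $0<k\le1$, is proved in \cite[\S3.1]{AHZ}. For the upper bound take $T\in\mathbb N+\frac12$ and $\sigma=1/L$. Let $F_{\le y}$ be the Euler product over $p\le y$, and put $\Theta=\sup_{y\ge1}|F_{\le y}(\sigma)|^2\ge1$.

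Consider Perron's integral $M=\frac e{2\pi}\int F(\sigma+it)T^{it}dt/(\sigma+it)$. Let $M_0$ be the part with $|t|\le1/L$, and for $2\le2^j\le L$ let $M_j$ be the part with $2^{j-1}<L|t|\le2^j$. In the remaining part, the coefficient of $f(n)$ is $\ll n^{-1/2}/(1+|\log(T/n)|)$, so its mean square is $O(1)$.

Fix $j$, and let $\log y=L/2^j$. Then $M_j=\sum f(m)m^{-1/2-\sigma}\psi(\log m)$, where $m$ has no prime factor $\le y$ and
\[
\psi(x)=\frac e{2\pi}\int F_{\le y}(\sigma+it)e^{it(L-x)}\frac{dt}{\sigma+it},
\]
the integral being over the $j$th range. For such $m$ we have $\sum_{x\le m\le xy}1/m\ll1$, as one sees on multiplying by $\sum_{d\le y}1/d$. Bound $\psi$ on intervals of length $\log y$ by Sobolev's inequality, and then apply Plancherel's theorem. Conditionally on the $f(p)$ with $p\le y$, the mean square of $M_j$ is
\[
\ll\frac1{\log y}\int_{\mathbb R}\big(|\psi|^2+(\log y)^2|\psi'|^2\big)\ll\log y\int_{|t|\le1/\log y}|F_{\le y}(\sigma+it)|^2dt.
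\]
For these $t$,
\[
\EE\Big|\frac{F_{\le y}(\sigma+it)}{F_{\le y}(\sigma)}\Big|^2=\prod_{p\le y}\Big(1+O\Big(\frac{|p^{it}-1|^2}p\Big)\Big)\ll1.
\]
Hence $\EE[|M_j|^2/\Theta]\ll1$, and so $\EE[|M|^2/\Theta]\ll(\log L)^2$.

Put $\kappa=k/(1-k)$. Doob's $L^2$ inequality for the martingale $F_{\le y}(\sigma)^\kappa$ gives $\EE\Theta^\kappa\ll L^{\kappa^2}$. By H\"older's inequality,
\[
\EE|M|^{2k}\le\big(\EE[|M|^2/\Theta]\big)^k(\EE\Theta^\kappa)^{1-k}\ll(\log L)^{2k}L^{k^2/(1-k)},
\]
which suffices.
\end{proof}

\section{Tail bounds: Proof of Theorem \ref{whole}}

We use the following form of the G\"artner--Ellis theorem.

\begin{lem}\label{GE}
Let $r_0,\Delta>0$ and $V_0$ depend on $T$, with $r_0\Delta\to\infty$. Suppose that for each $\tau>0$,
\[
\log\|M\|_{\tau r_0}=V_0+\Delta\big(\Lambda(\tau)/\tau+o(1)\big),
\]
where $\Lambda$ is differentiable. If $x$ is interior to the range of $\Lambda'$ and $V=V_0+(x+o(1))\Delta$, then
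\[
-\frac{\log\Phi(V)}{r_0\Delta}\to\Lambda^*(x):=\sup_{\tau>0}\big(\tau x-\Lambda(\tau)\big).
\]
\end{lem}

\begin{proof}
Markov's inequality gives the upper bound for $\Phi$. Let $X=(\log|M|-V_0)/\Delta$. Under the measure proportional to $|M|^{\tau r_0}d\PP$, Markov's inequality with the exponents $(\tau\pm\epsilon)r_0$ shows that $X\to\Lambda'(\tau)$ in probability. So if $\Lambda'(\tau)>x$, then
\[
\log\Phi(V)\ge r_0\Delta\big(\Lambda(\tau)-\tau\Lambda'(\tau)+o(1)\big)=-r_0\Delta\big(\Lambda^*(\Lambda'(\tau))+o(1)\big).
\]
Here we used the convexity of $\Lambda$. Now let $\Lambda'(\tau)$ decrease to $x$.
\end{proof}

\subsection{Small range: $v\ll1$}

Suppose that $v\to0$. Take $V_0=0$, $\Delta=V$ and $r_0=V/\log(1/v)$. The hypothesis of Lemma \ref{GE} holds with $\Lambda(\tau)=\tau^2/4$. This follows from Lemma \ref{small}, from \eqref{fixed} or from \eqref{oldmom}, according as $r_0$ tends to $0$, to a positive constant or to $\infty$. As $\Lambda^*(1)=1$, we get $-\log\Phi(V)\sim V^2/\log(1/v)$. This agrees with (i), since $E_1(t)\sim\log(1/t)$ as $t\to0$.

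Suppose that $v\to v_0>0$. Take $V_0=0$ and $r_0=\Delta=L/\log L$, so that $V\sim v_0\Delta$. For $r\sim\tau r_0$ and $\sigma=s/\log L$ with $s>0$ fixed, Lemma \ref{euler} gives
\[
\big(\sigma L+\varphi(r,\sigma)\big)/\Delta\to s+\tfrac14\tau E_1(4s).
\]
These functions of $s$ are convex, so their minima converge too. By Proposition \ref{rankin} we may take
\[
\Lambda(\tau)=\min_{s>0}\big(\tau s+\tfrac14\tau^2E_1(4s)\big).
\]
The minimum occurs where $4se^{4s}=\tau$. Hence $\Lambda$ is differentiable, and $\Lambda'(\tau)=s+\frac12\tau E_1(4s)$ has range $(0,\infty)$. Maximising first over $\tau$ gives
\[
\Lambda^*(v_0)=\max_{0<s<v_0}\frac{(v_0-s)^2}{E_1(4s)}.
\]
Putting $s=\theta v_0$ proves (i).

\subsection{Medium range: $v\to\infty$ and $w\to\infty$}

The number $y$ is a prime, and $H(T,y)\le H(T,y-1)/(1-y^{-1/2})$. So
\begin{equation}\label{VH}
V=\log H(T,y)+O(y^{-1/2}).
\end{equation}
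Write $\zeta(s,y)=\prod_{p\le y}(1-p^{-s})^{-1}$. Since $V\le\log\zeta(\frac12,y)\ll\sqrt y/\log y$, we have $y/L^2\to\infty$. We also have $y=o(T)$, because $y\gg T$ would give $H(T)-H(T,y-1)\ll\sqrt T/L$ and so $w\ll1$.

Suppose that $\log y/\log L\to\infty$. Then $\Psi(T,y)=T^{1-o(1)}$, so $\alpha\to1$. In Proposition \ref{large}, a change of variable gives $\Lambda(\tau)=\tau(\log\tau+C_0)$. Thus $\Lambda^*(0)=e^{-1-C_0}=c(1)$. Part (ii) follows from \eqref{VH} and Lemma \ref{GE} with $r_0=y/B$.

Suppose instead that $y\le L^{O(1)}$. Put $u=L/\log y$ and $\alpha_0=\frac12+\sigma_0=\alpha(T,y)$. By the prime number theorem, $\sigma_0\log y\to\infty$, $1-\alpha_0\gg1$, and
\[
y^{1-\alpha_0}\sim(1-\alpha_0)L,\qquad\log\zeta(\alpha_0,y)\sim u.
\]
In this range $\Psi(T,y)=T^{\alpha_0}\zeta(\alpha_0,y)L^{O(1)}$, by \cite[Theorems 1 and 2]{HT}. Since $\Psi(T,y)/\sqrt T\le H(T,y)\le T^{\sigma_0}\zeta(\alpha_0,y)$, we obtain
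\[
V=\sigma_0L+(1+o(1))u.
\]
In particular $\sigma_0\sim V/L$, so $c(\alpha_0)\sim c(\alpha)$.

Define $Y_0$ by $G(\alpha_0)Y_0^{1-\alpha_0}=\alpha_0L$. Put $r_0=Y_0^{\alpha_0}\sim c(\alpha_0)y^{\alpha_0}$ and $\Delta=(1-\alpha_0)u$. As $1\ll G(\alpha_0)\ll\log L$, we have $\log Y_0\sim\log y$ and $r_0\gg L/\log L$. For $r\sim\tau r_0$ and $\sigma=\sigma_0+s/\log y$, with $s$ real and fixed, Lemma \ref{euler} gives
\[
\sigma L+\varphi(r,\sigma)=\sigma_0L+u\big(s+\alpha_0\tau^{1/\alpha_0-1}e^{-s/\alpha_0}+o(1)\big).
\]
The main term is least at $s=(1-\alpha_0)\log\tau$. By convexity and Proposition \ref{rankin},
\[
\log\|M\|_r=V+\Delta\big(\log\tau-1+o(1)\big).
\]
Lemma \ref{GE} with $x=0$ now gives $-\log\Phi(V)\sim r_0\Delta\sim c(\alpha)y/\log y$. This proves (ii).

\subsection{Large range: $w\ll1$}

Suppose that $w\to w_0>0$. Apply Proposition \ref{large} with $y=T$, so that $B=1$, $\Delta=1/L$ and $V=\log H(T)-(w_0+o(1))\Delta$. Here
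\[
\Lambda'(\tau)=-\int_0^1h(x)\Big(1-\frac{I_1}{I_0}(\tau h(x))\Big)dx.
\]
This has range $(-\infty,0)$, because $\int_0^1h=\infty$ and $1-I_1(t)/I_0(t)\ll1/t$. As $\Lambda^*(-w_0)=J(w_0)$, Lemma \ref{GE} proves (iii).

Suppose that $w\to0$. Since $t-\log I_0(t)=\frac12\log(1+t)+O(1)$, we have $J(w)=\frac12\log(1/w)+O(1)$. With $d=\pi(T)$, it is enough to prove that
\begin{equation}\label{edge}
(cw)^{d/2}\le\Phi(V)\le w^{-1/2}(Cw)^{d/2}.
\end{equation}

If $|M|\ge e^V$ and $\xi=M/|M|$, then
\[
\sum_{n\le T}\frac{|f(n)-\xi|^2}{\sqrt n}=2(H(T)-|M|)\ll\frac{w\sqrt T}L.
\]
So $\sum_{p\le T}|f(p)-\xi|^2\ll wd$. This remains true when $\xi$ is moved to the nearest of $\lceil w^{-1/2}\rceil$ equally spaced points on the circle. The vector of arguments of the $f(p)$ thus lies in one of that many balls of radius $O(\sqrt{wd})$ in dimension $d$. This gives the upper bound in \eqref{edge}.

For the lower bound, condition on the event that $|\arg f(p)|\le\eta\sqrt{wp/T}$ for all $p\le T$, where $\eta$ is a small constant. Its probability is at least $(c'w)^{d/2}$, since $\sum_{p\le T}\log(T/p)\ll d$. The arguments remain independent and centred, so the conditional mean of $H(T)-\Re M$ is at most
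\[
\sum_{p\le T}\frac{\eta^2wp}T\sum_{n\le T}\frac{v_p(n)^2}{\sqrt n}\ll\frac{\eta^2w}LH(T).
\]
By Markov's inequality, $|M|\ge e^V$ with conditional probability at least $\frac12$. This proves \eqref{edge} and completes the proof of Theorem \ref{whole}. \qed

\section{Asymptotic formulas: Proof of Theorem \ref{sharp}}

From now on $r=2k\to\infty$ through real values, $k\log k=o(L)$, and $K=k^5$.

\subsection{The Euler product under $Q$}

By \eqref{b}, for $p>k^6$ we have $b(p)\sim kp^{-1-2\sigma}$, and the higher powers of these primes are negligible in the sums below. For the other primes,
\begin{equation}\label{smallp}
\sum_{p\le k^6}\sum_{j\ge1}j\,p^{j\sigma/2}b(p^j)\ll\sum_{p\le k^6}\min(p^{-1/2},k/p)\ll k.
\end{equation}
Hence \eqref{deriv} is $\sim k/(2\sigma)$ whenever $\sigma\log k\to0$. The $\sigma$ of Theorem \ref{sharp} makes \eqref{deriv} equal to $L$, so $\sigma\sim k/(2L)$ by monotonicity. We fix this $\sigma$. Then $\sum_{p>k^6}p^{-1-2\sigma}\sim\ell$, and therefore
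\[
\EE_Q\log|F(\sigma)|=\sum_{p,j}b(p^j)/j\sim k\ell.
\]

For $\Re z>-\frac12$ put
\[
X(z)=\sigma(1+2z)L+\log F(\sigma(1+2z)).
\]
This is almost surely analytic, and $\EE|e^{X(it)}|^r=Z$ for all real $t$. Write
\[
X(z)-X(0)=\mu(z)+g(z),
\]
where $\mu$ is the mean under $Q$. By the choice of $\sigma$,
\[
\mu(z)=\sum_{p,j}\frac{b(p^j)}j\big(p^{-2j\sigma z}-1+2j\sigma z\log p\big).
\]
For $|z|\le\frac14$, the primes $p\le k^6$ contribute $O(k\sigma^2\log^2k)=o(k)$ by \eqref{smallp}. So the prime number theorem gives, uniformly in this disc,
\begin{equation}\label{mu}
\frac{\mu(z)}k\to\int_0^\infty(e^{-xz}-1+xz)e^{-x}\frac{dx}x=z-\log(1+z).
\end{equation}
Thus $\mu_2:=\mu''(0)\sim k$. It follows that $D=\pi\mu_2/2\sim\pi k/2$ and $V_k\sim k\ell$.

Every term of $-\Re\mu(it)$ is nonnegative. Keep only the primes in $(e^{1/\sigma},e^{2/\sigma}]$, for which $K=p^{o(1)}$. Hoheisel's prime number theorem in short intervals gives
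\begin{equation}\label{decay}
-\Re\mu(it)\ge k\Big(\int_2^4(1-\cos tx)e^{-x}\frac{dx}x+o(1)\Big)\gg k\qquad(\tfrac1{10}\le|t|\le2K^2).
\end{equation}

To describe the fluctuations, put $g_1=g'(0)$, $g_2=g''(0)$, and
\[
N=\max_{|z|\le1/4}|g(z)|,\qquad U=r\big(\Re X(0)-\EE_Q\Re X(0)\big),\qquad\omega=r\sqrt{\pi\ell}.
\]
Let $\mathcal G$ be the event that $N\le k^{3/5}$ and that $|g(it)|\le k^{3/5}$ for all $|t|\le2K^2$. Let $\mathcal N$ be the centred, circularly symmetric Gaussian law on $\mathbb C^2$ with covariances $(-1)^{i+j}(i+j-1)!$, $1\le i,j\le2$.

\begin{lem}\label{fluct}
\begin{enumerate}
\item[(a)] $Q(\mathcal G^c)\ll\exp(-k^{11/10})$, and $Q(N\ge n)\ll e^{-cn^2}$ for $n\ge0$.
\item[(b)] $\omega\,Q(a\le U\le a+1,\ N\ge n)\ll e^{-cn^2}$, uniformly for real $a$ and $0\le n\le k^{3/5}$.
\item[(c)] Under $Q$, the law of $(g_1,g_2)$ tends to $\mathcal N$. Moreover, $\omega$ times the law of $(U,g_1,g_2)$ tends vaguely to the product of Lebesgue measure and $\mathcal N$.
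\end{enumerate}
\end{lem}

\begin{proof}
Let $|z-it|=\frac13$. Under $Q$, the variable $g(z)$ is a sum of independent centred terms of size $O(q_p|p^{-2\sigma z}-1|)$. The squares of these bounds sum to
\[
\ll\sum_pp^{-1-2\sigma/3}\min(1,\sigma|z|\log p)^2\ll\log(2+|t|).
\]
By Cauchy's formula and Jensen's inequality, for $\lambda\ge0$,
\begin{equation}\label{jensen}
\exp\Big(\lambda\max_{|z-it|\le1/4}|g(z)|\Big)\le\sum_{\xi^4=1}\int_0^1\exp\Big(C\lambda\Re\big(\xi g(it+\tfrac13e^{2\pi i\theta})\big)\Big)d\theta.
\end{equation}
By Hoeffding's lemma, each exponential on the right has mean $\exp(O(\lambda^2\log(2+|t|)))$. Markov's inequality and a union bound over $O(K^2)$ discs give (a).

For (b), take $t=0$ and $\lambda\le k^{3/5}$. Let $Q'$ be $Q$ tilted by one of the exponentials in \eqref{jensen}. Under $Q'$ the $f(p)$ are independent, and those with $p>k^6$ have density $1+O(k^{-2})$. For such $p$, the variable $\log|F_p|$ is $O(q_p)$ and has variance $\sim q_p^2/2$. Hence
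\begin{equation}\label{char}
|\EE_{Q'}e^{i\eta U}|\le\exp(-c\omega^2\eta^2)\qquad(|\eta|\le k).
\end{equation}
Esseen's concentration inequality gives $Q'(a\le U\le a+1)\ll1/\omega$. So
\[
\EE_Q\big[\ind_{a\le U\le a+1}e^{\lambda N}\big]\ll e^{C\lambda^2}/\omega,
\]
and (b) follows on taking $\lambda$ to be a small multiple of $n$.

For (c), we first show that the primes $p\le k^6$ are negligible. They contribute $O(\sigma^2\log^2k)=o(1)$ to the variances of $g_1$ and $g_2$. Under $Q$, the argument $\theta\in[-\pi,\pi]$ of $f(p)$ has density proportional to $e^{-r\delta(\theta)}$, where
\[
\delta(\theta)=\log|1-q_pe^{i\theta}|-\log(1-q_p)\asymp q_p\theta^2.
\]
So $\EE_Q\delta^2\ll\min(k^{-2},1/p)$, and these primes contribute $O(1)$ to the variance of $\Re X(0)$.

For $p>k^6$ the summands are uniformly $o(1)$ and the densities are $1+o(1)$. Also
\[
\sum_{p>k^6}q_p^2\sim\ell,\qquad\sum_{p>k^6}q_p^2(2\sigma\log p)^j\to(j-1)!\quad(j\ge1).
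\]
By the central limit theorem, $(\sqrt{2\pi}\,U/\omega,g_1,g_2)$ tends in law to the product of a standard normal law and $\mathcal N$.

The bound \eqref{char} for $Q$ persists, up to a constant, if a fixed real linear form in $g_1,g_2$ is added to $\eta U$, since that form has bounded variance. Fourier inversion and dominated convergence now give the last assertion for test functions $\psi(U)$ times a character of $\mathbb C^2$, where $\psi$ is integrable and $\widehat\psi$ has compact support. As in the usual proof of the local limit theorem \cite[Chapter 10]{Br}, these test functions suffice.
\end{proof}

\subsection{A change of measure}

Let $I=[-K^2,K^2]$. Define
\[
M[\kappa]=\frac1{2\pi}\int_Ie^{X(it)}\kappa(t)\,dt,\qquad
\kappa_1(t)=\frac1{\frac12+it}-\frac1{K+it},\qquad\kappa_2(t)=\frac{2K}{K^2+t^2}.
\]
Let $\Pi$ be the operator that truncates a series $\sum a_nf(n)$ to $n\le T$. Its norm in $\|\cdot\|_r$ is $O(r)$. This is Helson's version \cite{He} of the theorem of M.~Riesz. To see it for a polynomial, apply the latter theorem to $\sum a_nf(n)e^{i\lambda(n)\theta}$, where $\lambda$ is completely additive with $\lambda(p)=\lfloor R\log p\rfloor$ and $R$ is large.

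If $I$ were replaced by $\mathbb R$, comparison of coefficients would give exactly $M=M[\kappa_1]+\Pi M[\kappa_2]$. The integrals of $|\kappa_1|$ and $|\kappa_2|$ outside $I$ are $O(1/K)$. So Minkowski's inequality gives
\begin{equation}\label{trunc}
\|M-M[\kappa_1]\|_r\ll k\big(\|M[\kappa_2]\|_r+Z^{1/r}/K\big).
\end{equation}

For $\kappa\in\{\kappa_1,\kappa_2\}$ and $t\in I$, put
\[
R_t=\frac1{2\pi}\int_{I-t}e^{X(is)-X(0)}\kappa(t+s)\,ds,\quad
W_t=\int_{I-t}|e^{X(is)-X(0)}|^rds,\quad\Gamma_t=\frac{|R_t|^r}{W_t}.
\]
For any measurable $\psi$ with $0\le\psi\le1$, we claim that
\begin{equation}\label{change}
\EE\big[|M[\kappa]|^r\psi(|M[\kappa]|)\big]=Z\int_I\EE_Q\big[\Gamma_t\,\psi(|e^{X(0)}R_t|)\big]dt.
\end{equation}
Indeed, insert the factor $\int_I|e^{X(it)}|^rdt\big/\int_I|e^{X(is)}|^rds=1$ on the left, and take the $t$-integral outside. Then make the measure-preserving substitution $f(p)\mapsto f(p)p^{2i\sigma t}$. It replaces $X(is)$ by $X(i(s-t))+2i\sigma tL$, and \eqref{change} results.

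H\"older's inequality gives $\Gamma_t\le(C\log k)^r$ in all cases. By Lemma \ref{fluct}(a), the complement of $\mathcal G$ therefore contributes $O(Zk^{-20k})$ to \eqref{change}.

On $\mathcal G$ we have $X'(z)\ll k$ for $|z|\le\frac18$, so $W_t\gg k^{-2}$. By \eqref{decay}, the range $|s|\ge\frac1{10}$ contributes $O(e^{-ck})$ to both $R_t$ and $W_t$. H\"older's inequality on the remaining range gives
\[
\Gamma_t^{1/r}\ll\max_{|s|\le1}|\kappa(t+s)|+e^{-ck}.
\]
For $\kappa=\kappa_2$, this and \eqref{change} show that $\|M[\kappa_2]\|_r\ll Z^{1/r}/K$. So \eqref{trunc} becomes
\begin{equation}\label{approx}
\|M-M[\kappa_1]\|_r\ll k^{-4}Z^{1/r}.
\end{equation}
From now on $\kappa=\kappa_1$. On $\mathcal G$ we have $\Gamma_t\le(C/k)^{2k}$ for $|t|>k$. We may therefore restrict \eqref{change} to $\mathcal G$ and to $|t|\le k$, with an error
\begin{equation}\label{error}
O(ZD^{-k}k^{-k/2}).
\end{equation}

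\subsection{The saddle point}

Assume that $\mathcal G$ holds and that $|t|\le k$. By \eqref{mu}, the function $(X(z)-X(0))/k$ tends to $z-\log(1+z)$ on $|z|\le\frac14$, uniformly on $\mathcal G$. Since $\mu'(0)=0$, the derivative $X'$ has a zero
\[
z_*=-\frac{g_1}{\mu_2}+O\Big(\frac{N^2}{k^2}\Big),\qquad\text{with}\quad X(z_*)-X(0)=-\frac{g_1^2}{2\mu_2}+O\Big(\frac{N^3}{k^2}\Big).
\]
Write $X_j=X^{(j)}(z_*)$. Then $X_2\sim k$, $X_3\sim-2k$ and $X_4\sim6k$. More precisely,
\[
X_2=\mu_2+2g_1+g_2+o(N).
\]

Let $A(z)=(\frac12+it+z)^{-1}-(K+it+z)^{-1}$. On $|z|\le\frac14$ we have $|A(z)|\asymp|A(0)|$, and $A(z)/A(0)\to1/(1+2z)$ if $t\to0$. Move the segment $[-i/10,i/10]$ horizontally so that it passes through $z_*$. This costs $O(e^{-ck})$, which is negligible because $X(z_*)-X(0)\ll k^{1/5}$. The two-term saddle point expansion gives
\[
R_t=\frac{e^{X(z_*)-X(0)}A}{\sqrt{2\pi X_2}}\Big(1-\frac{A''}{2AX_2}+\frac{A'X_3}{2AX_2^2}+\frac{X_4}{8X_2^2}-\frac{5X_3^2}{24X_2^3}+O(k^{-2})\Big),
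\]
where $A,A',A''$ are evaluated at $z_*$. The expansion is uniform, because $(X-X(0))/k$ converges uniformly and $A/A(0)$ is bounded. The bracket is always $1+O(1/k)$. If $t\to0$, it equals
\[
1+\frac1k\Big(-4+2+\frac34-\frac56+o(1)\Big)=1-\frac{25+o(1)}{12k}.
\]

Put $x_j=\Re g_j$. If $t\to0$ and $N\ll1$, then
\[
r\log|A(z_*)/A(0)|=4x_1+o(1),\qquad k\log|X_2/\mu_2|=2x_1+x_2+o(1).
\]
In general both quantities are $O(N)$. Also $|A(0)|^r(2\pi\mu_2)^{-k}\sim D^{-k}(1+4t^2)^{-k}$, and $N^3/k=o(N^2)$. Hence
\begin{equation}\label{R}
|R_t|^r=D^{-k}(1+4t^2)^{-k}\exp\big(-\Re(g_1^2)+\mathcal E_t\big).
\end{equation}
Here $\mathcal E_t=O(1+N)+o(N^2)$ in general, while
\[
\mathcal E_t=2x_1-x_2-\tfrac{25}6+o(1)\qquad\text{if }t\to0\text{ and }N\ll1.
\]

On $|s|\le\frac1{10}$, the function $\Re(X(is)-X(0))$ has second derivative $\le-ck$. Its maximum is $(\Im g_1)^2/(2\mu_2)+O(N^3/k^2)$, attained at a point where the second derivative is $\sim-k$. Laplace's method gives
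\[
W_t=\frac{\sqrt\pi}k\exp\big((\Im g_1)^2+o(1+N^2)\big).
\]
On dividing \eqref{R} by this, the terms $(\Im g_1)^2$ cancel:
\begin{equation}\label{Gamma}
\Gamma_t=\frac k{\sqrt\pi}D^{-k}(1+4t^2)^{-k}\exp\big(-x_1^2+\mathcal E_t+o(1+N^2)\big).
\end{equation}

\subsection{Moments}

Take $\psi=1$ in \eqref{change}, insert \eqref{Gamma}, and put $t=s/\sqrt k$. The factor $(1+4s^2/k)^{-k}$ tends to $e^{-4s^2}$ and is at most $1/(1+4s^2)$. The exponential in \eqref{Gamma} is uniformly integrable by Lemma \ref{fluct}(a). So Lemma \ref{fluct}(c) gives
\[
\EE|M[\kappa_1]|^r\sim\tfrac12\sqrt k\,ZD^{-k}e^{-25/6}\int e^{-x_1^2+2x_1-x_2}\,d\mathcal N.
\]
Under $\mathcal N$, the variables $x_1$ and $x_2+2x_1$ are independent, with variances $\frac12$ and $1$. The last integral is therefore
\[
e^{1/2}\cdot\frac1{\sqrt\pi}\int_{\mathbb R}e^{-2x^2+4x}dx=\frac{e^{5/2}}{\sqrt2}.
\]
This proves \eqref{sharpmom} for $M[\kappa_1]$. In particular $\|M[\kappa_1]\|_r\asymp k^{-1/2}Z^{1/r}$. By \eqref{approx}, $\|M\|_r=(1+O(k^{-7/2}))\|M[\kappa_1]\|_r$, and \eqref{sharpmom} follows.

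\subsection{Tails}

Let $V=V_k+x/r$ with $x$ bounded, and let $\chi(a)=e^{-a}\ind_{a\ge0}$. Take $\psi(a)=\chi(r(\log a-V))$ in \eqref{change}. By the definition of $V_k$,
\[
e^{rV}\PP(|M[\kappa_1]|\ge e^V)=Z\int_I\EE_Q\big[\Gamma_t\,\chi(U+B_t-x)\big]dt,\qquad B_t=\log(D^k|R_t|^r).
\]
We show that the right side is $\sim\EE|M|^r/\omega$. Since $k\gg\log_3T\ge\log\ell$, the error \eqref{error} is negligible on this scale.

By \eqref{R}, $B_t$ differs from the deterministic quantity $-k\log(1+4t^2)$ by $O(1+N^2)$. Splitting the range of $U$ into unit intervals, we deduce from Lemma \ref{fluct}(b) that
\[
\omega\,\EE_Q\big[\ind_{\mathcal G}\ind_{n\le N<n+1}\,\chi(U+B_t-x)\big]\ll(1+n^2)e^{-cn^2},
\]
uniformly for $|t|\le k$. In view of \eqref{Gamma}, we may restrict to bounded $N$ and bounded $s=t\sqrt k$ with an arbitrarily small relative error. By Lemma \ref{fluct}(b) and the decay of $\chi$, we may then restrict to bounded $U$ as well.

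In this region, \eqref{R} and \eqref{Gamma} show that $B_t$ and $D^k\Gamma_t/k$ are uniformly within $o(1)$ of fixed continuous functions of $(s,g_1,g_2)$. The function $\chi$ is bounded and has a single jump. We may therefore substitute these functions, remove the restriction on $N$ by Lemma \ref{fluct}(b), and apply Lemma \ref{fluct}(c). Integrating first over $U$ gives the factor $\omega^{-1}\int\chi=\omega^{-1}$. What remains is the integral evaluated in the previous subsection. Thus
\[
\PP(|M[\kappa_1]|\ge e^V)\sim\frac{e^{-rV}\EE|M|^r}{\omega}\sim\frac{e^{-5/3-x}ZD^{-k}e^{-2kV_k}}{\sqrt{32\pi k\ell}}.
\]
Since $ZD^{-k}e^{-2kV_k}=e^{-S_k}$ and $k\ell\sim V_k$, this is the right side of \eqref{sharptail}.

Finally, \eqref{approx} and Markov's inequality give
\[
\PP\big(|M-M[\kappa_1]|\ge k^{-2}e^V\big)\le(C/k^2)^{2k}Ze^{-rV},
\]
which is negligible. Multiplying $e^V$ by $1\pm k^{-2}$ changes $x$ by only $o(1)$. So we may replace $M[\kappa_1]$ by $M$, and \eqref{sharptail} follows. \qed

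\begin{thebibliography}{99}

\bibitem{AHZ} M. Aymone, W. Heap, J. Zhao, \emph{Partial sums of random multiplicative functions and extreme values of a model for the Riemann zeta function}, J. London Math. Soc. \textbf{103} (2021); arXiv:2006.02754.

\bibitem{Br} L. Breiman, \emph{Probability}, Addison-Wesley, 1968.

\bibitem{BT} R. de la Bret\`eche, G. Tenenbaum, \emph{Propri\'et\'es statistiques des entiers friables}, Ramanujan J. \textbf{9} (2005), 139--202.

\bibitem{BH} O. F. Brevig, W. Heap, \emph{High pseudomoments of the Riemann zeta function}, J. Number Theory \textbf{197} (2019), 383--410.

\bibitem{CM} E. R. Canfield, B. D. McKay, \emph{The asymptotic volume of the Birkhoff polytope}, arXiv:0705.2422.

\bibitem{CG} B. Conrey, A. Gamburd, \emph{Pseudomoments of the Riemann zeta-function and pseudomagic squares}, J. Number Theory \textbf{117} (2006), 263--278.

\bibitem{FGH} D. Farmer, S. Gonek, C. Hughes, \emph{The maximum size of $L$-functions}, J. Reine Angew. Math. \textbf{609} (2007), 215--236.

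\bibitem{G} M. Gerspach, \emph{Low pseudomoments of the Riemann zeta function and its powers}, Int. Math. Res. Not. (2022); arXiv:1909.10224.

\bibitem{GS1} A. Granville, K. Soundararajan, \emph{Large character sums}, J. Amer. Math. Soc. \textbf{14} (2001), 365--397.

\bibitem{GS2} A. Granville, K. Soundararajan, \emph{Extreme values of $|\zeta(1+it)|$}, Ramanujan Math. Soc. Lect. Notes Ser. \textbf{2} (2006), 65--80.

\bibitem{HH} M. V. Hagen, W. Heap, \emph{Asymptotics in Selberg's central limit theorem}, arXiv:2612.30998.

\bibitem{Hy} S. Hardy, \emph{Almost sure bounds for a weighted Steinhaus random multiplicative function}, J. London Math. Soc. \textbf{110} (2024).

\bibitem{Ha} A. J. Harper, \emph{Moments of random multiplicative functions, II: High moments}, Algebra Number Theory \textbf{13} (2019), 2277--2321.

\bibitem{He} H. Helson, \emph{Conjugate series and a theorem of Paley}, Pacific J. Math. \textbf{8} (1958), 437--446.

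\bibitem{Hi} A. Hildebrand, \emph{On the number of positive integers $\le x$ and free of prime factors $>y$}, J. Number Theory \textbf{22} (1986), 289--307.

\bibitem{HT} A. Hildebrand, G. Tenenbaum, \emph{On integers free of large prime factors}, Trans. Amer. Math. Soc. \textbf{296} (1986), 265--290.

\bibitem{La} Y. Lamzouri, \emph{On the distribution of extreme values of zeta and $L$-functions in the strip $1/2<\sigma<1$}, Int. Math. Res. Not. (2011), 5449--5503.

\bibitem{SY} D. Siegmund, B. Yakir, \emph{Tail probabilities for the null distribution of scanning statistics}, Bernoulli \textbf{6} (2000), 191--213.

\end{thebibliography}
\end{document}
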